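# An integral test for Fujita blow-up and the hair-trigger effect for every Lévy operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ generate an arbitrary Lévy process on $\mathbb R^d$. Let $\Psi^*$ be the increasing rearrangement of the real part of its characteristic exponent on the unit cube. We prove that all nontrivial nonnegative solutions of $u_t=Lu+u^p$ blow up if and only if $\int_0 s^{p-2}\,ds/\Psi^*(s)=\infty$. No symmetry, density, moment or scaling assumption is made. The test follows from a two-sided lifespan estimate whose constants do not depend on $L$. That estimate covers more general nonlinearities, and also every continuous-time random walk on a countable group. We then characterize the hair-trigger effect for degenerate monostable reactions. In particular, we settle the range of exponents left open by Alfaro for nonlocal dispersal.

## 1. Introduction

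Consider
$$u_t=Lu+f(u),\qquad u(0)=u_0\ge0, \tag{1}$$
where $L$ is a Lévy operator on $\mathbb R^d$:
$$Lv(x)=\operatorname{tr}(A\nabla^2v(x))+b\cdot\nabla v(x)+\int\big(v(x+y)-v(x)-y\cdot\nabla v(x)\mathbf 1_{|y|\le1}\big)\,\nu(dy).$$
Here $A$ is positive semidefinite and $\int\min(1,|y|^2)\,\nu(dy)<\infty$. We answer two questions.

* For which $L$ and $p$ does every nontrivial solution with $f(u)=u^p$ blow up?
* For which $L$ and $p$ does every nontrivial solution with $f(u)=u^p(1-u)$ grow to $1$? This is the *hair-trigger effect*.

### 1.1. Previous results

*Particular operators.* For $L=\Delta$, all nontrivial solutions blow up exactly when $p\le1+2/d$ [Fu, Ha, KST, We]. The hair-trigger effect holds in the same range [AW], and sharp lifespans were found in [LN]. For $L=-(-\Delta)^{\alpha/2}$ the blow-up range is $p\le1+\alpha/d$ [Su]. Integral tests for general $f$ are known for these self-similar operators [KST, Su, LS]. Sums of the two are treated in [BPV, KT].

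*Dispersal operators $Lu=J*u-u$.* Compactly supported kernels were treated in [GQ]. Alfaro [Al] obtained the blow-up range $p\le 1+\alpha/d$ for bounded radial kernels with $1-\hat J(\xi)\sim a|\xi|^\alpha$ as $\xi\to0$; see also [Bi]. He proved the hair-trigger effect for $p<1+\alpha/(2d)$. For $1+\alpha/(2d)\le p\le1+\alpha/d$ he obtained it only along a sequence of times, and left the full statement open. For KPP-type reactions see [FT].

*General semigroups.* Weissler's condition $\int_0^\infty\|e^{tL}u_0\|_\infty^{p-1}dt\le1/(p-1)$ is sufficient for global existence. The bound $\sup_t t\|e^{tL}u_0\|_\infty^{p-1}\le1/(p-1)$ is necessary. See [We] and, for abstract versions, [LSZ, CFL, MP]. Critical cases fall between these two conditions. They have been reached under two-sided heat kernel bounds [FHS, MP], or through volume-growth tests, which are sufficient conditions for blow-up ([GHHS]; see also [QS]). Ruzhansky and Torebek [RT] prove sharp lifespan estimates for Hörmander operators with power-like $f$. They note that, in their setting, the sharp upper bound for general $f$ is open.

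To my knowledge, no necessary and sufficient condition was known for general Lévy operators, even symmetric ones.

### 1.2. Setting

Let $G$ be either $\mathbb R^d$ with Lebesgue measure or a countable group with counting measure. When treating both cases we write $G$ multiplicatively, with identity $o$. Put $U=[-\frac12,\frac12]^d$ in the first case and $U=\{o\}$ in the second.

Let $(\mu_t)_{t\ge0}$ be any weakly continuous convolution semigroup of probability measures on $G$ with $\mu_0=\delta_o$. Put
$$P_tv(x)=\int v(xy^{-1})\,\mu_t(dy),\qquad Q(t)=\sup_{x}\mu_t(Ux).$$
Thus $Q$ is Lévy's concentration function. Let $X$ be the space of bounded uniformly continuous functions, so that $X=\ell^\infty(G)$ in the countable case. Then $(P_t)$ is a strongly continuous contraction semigroup on $X$, and $L$ denotes its generator.

On $\mathbb R^d$ these generators are exactly the Lévy operators above, and $|\hat\mu_t|=e^{-t\Psi}$ with
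$$\Psi(\xi)=\xi\cdot A\xi+\int(1-\cos\xi\cdot y)\,\nu(dy);$$
see [Sa]. Define
$$m(\lambda)=|\{\xi\in U:\Psi(\xi)\le\lambda\}|,\qquad \Psi^*(s)=\inf\{\lambda\ge0:m(\lambda)\ge s\}\quad(0<s\le1).$$

A *solution* of (1) with $0\le u_0\in X$ means the maximal solution $u\in C([0,T_*);X)$ of
$$u(t)=P_tu_0+\int_0^tP_{t-s}f(u(s))\,ds.$$
It *blows up* if its lifespan $T_*=T_*(u_0)$ is finite. For $q>0$ we use the following hypothesis.

> **(H$_q$)** $f$ is locally Lipschitz on $[0,\infty)$, $f(0)=0$, and $f(s)/s^{1+q}$ is positive and nondecreasing on $(0,\infty)$.

Write $g(s)=f(s)/s$ and $g(0)=0$. Under (H$_q$), the function $g$ is continuous and increasing, and
$$g(\lambda s)\le\lambda^qg(s)\qquad(0\le\lambda\le1). \tag{2}$$

### 1.3. Results

For $a>0$ let
$$\Theta(a)=\sup\Big\{T:\int_0^Tg(aQ(t))\,dt\le1\Big\}\in(0,\infty].$$

**Theorem 1 (lifespan).** Let $G$ be $\mathbb R^d$ or a countable group, let $q>0$, and let $0\le\varphi\in C_c(G)$ be nonzero. There are $c,C>0$, depending only on $G,q,\varphi$, such that
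$$\Theta(C\varepsilon)\le T_*(\varepsilon\varphi)\le\Theta(c\varepsilon)$$
for every convolution semigroup $(\mu_t)$, every $f$ satisfying (H$_q$), and every $\varepsilon>0$.

The lower bound is essentially Weissler's. The upper bound is new.

On $\mathbb R^d$ the decisive condition is
$$\int_{0+}\frac{f(s)}{s^2\,\Psi^*(s)}\,ds=\infty, \tag{$*$}$$
with the convention $1/0=\infty$.

**Theorem 2 (blow-up test).** Let $L$ be any Lévy operator on $\mathbb R^d$, and let $f$ satisfy (H$_q$).

(a) If $(*)$ holds, every solution with $u_0\not\equiv0$ blows up.

(b) If $(*)$ fails and $0\le\varphi\in C_c(\mathbb R^d)$, then for small $\varepsilon>0$ the solution with $u_0=\varepsilon\varphi$ is global, and $\|u(t)\|_\infty\le C\varepsilon Q(t)\to0$.

**Theorem 3 (hair-trigger effect).** Let $L$ be any Lévy operator on $\mathbb R^d$. Let $f$ be Lipschitz on $[0,1]$, positive on $(0,1)$, and zero at $0$ and $1$. Suppose that $f\asymp f_0$ near $0$, where $f_0$ satisfies (H$_q$) for some $q>0$. The following are equivalent.

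(i) For every nonzero $u_0\in X$ with $0\le u_0\le1$, there are points $x(t)$ such that $u(t,x(t)+\cdot)\to1$ locally uniformly as $t\to\infty$.

(ii) Condition $(*)$ holds, and $\Psi(\xi)>0$ for all $\xi\ne0$.

If these hold and the measures $\mu_t$ are symmetric, one can take $x(t)=0$.

The example $L=\Delta+b\cdot\nabla$ with $|b|$ large shows that a moving frame is needed in general.

**Corollary 4.** Let $f(u)=u^p$ with $p>1$.

(a) On $\mathbb R^d$ or a countable group, all nontrivial solutions blow up if and only if $\int_0^\infty Q(t)^{p-1}dt=\infty$.

(b) On $\mathbb R^d$, if $\Psi\not\equiv0$, the Fujita exponent is
$$p_F=1+\limsup_{s\downarrow0}\frac{\log\Psi^*(s)}{\log s}.$$

(c) On $\mathbb R^d$, all nontrivial solutions of $u_t=Lu+u^2$ blow up if and only if the difference of two independent copies of the Lévy process is recurrent.

### 1.4. Method

We follow the scheme that Falconer, Hu and Sun [FHS], building on [We], use for the critical exponent on metric measure spaces. It combines an a priori bound on the linear evolution, a Harnack-type inequality comparing different times, and a lower bound on the mass produced by the reaction.

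Their Harnack inequality comes from pointwise two-sided kernel bounds, which are unavailable here. We replace it by a Harnack inequality *in measure* (Lemma 6). This follows from a variance identity valid for every convolution semigroup. It is useful only at times when an $L^2$ norm is doubling, but (2) forces those times to carry a fixed fraction of the relevant integral.

## 2. Standard facts

For locally Lipschitz $f$ with $f(0)=0$, the contraction principle gives a unique maximal solution. It is nonnegative, and it is unbounded if $T_*<\infty$. Left translates of solutions are solutions. We also use two elementary principles.

*Comparison.* Let $u_1,u_2$ solve (1) with reactions $f_1,f_2$. Suppose that $u_1(0)\le u_2(0)$ and that $f_1\le f_2$ on the range of one of the two solutions over $[0,T]$. Then $u_1\le u_2$ on $[0,T]$.

Indeed, let $\ell$ be a common Lipschitz constant on the relevant range and put $v=e^{\ell t}(u_1-u_2)$. Duhamel's formula gives $\|v_+(t)\|_\infty\le2\ell\int_0^t\|v_+(s)\|_\infty ds$, so $v_+=0$.

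*Gronwall bound.* Suppose that $v(t)=P_tv(0)+\int_0^tP_{t-s}H(s)\,ds$, where $H\in C([0,T];X)$ and $H(s)\le a(s)v(s)$ for a continuous scalar function $a$. Then
$$v(t)\le \exp\Big(\int_0^ta\Big)P_tv(0). \tag{3}$$
This holds because $y(s)=(P_{t-s}v(s))(x)$ satisfies $y'\le ay$.

## 3. An a priori estimate

**Lemma 5.** Assume (H$_q$), and put $w(t)=P_tu_0$. If $0<T<T_*(u_0)$, then pointwise
$$\int_0^TP_{T-s}f(w(s))\,ds\le\frac1q\,w(T).$$

For $f(u)=u^{1+q}$, Jensen's inequality turns this into Weissler's bound $qT\,w(T)^q\le1$, the type of estimate used in [FHS]. Estimates of the stronger form are due to Brezis and Cabré [BC] for elliptic equations; see [GV] for integral operators. The proof below adapts the concave substitution of [BC].

*Proof.* On the convex cone $\{0\le a\le b\}$ define
$$Z(a,b)=\frac aq\big(1-(a/b)^q\big),\qquad Z(0,0)=0.$$
The function $b(a/b)^{1+q}$ is the perspective of a convex function, so $Z$ is concave. Also $Z$ is continuous, $0\le Z\le a/q$, and $\partial_bZ=(a/b)^{1+q}\in[0,1]$.

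Since $u\ge w$, we may put $z(t)=Z(w(t),u(t))$. Then $z(0)=0$.

Let $\eta=T/n$ and $M=\sup_{t\le T}g(\|u(t)\|_\infty)$. The map $t\mapsto f(u(t))\in X$ is uniformly continuous on $[0,T]$ and has compact range. Therefore
$$u(t+\eta)=P_\eta\big[u(t)+\eta f(u(t))\big]+o(\eta)$$
in $X$, uniformly for $0\le t\le T-\eta$. The bound on $\partial_bZ$ and Jensen's inequality give
$$z(t+\eta)\ge P_\eta\big[Z\big(w(t),u(t)+\eta f(u(t))\big)\big]-o(\eta).$$

Where $w>0$, the formula for $\partial_bZ$ and (H$_q$) give
$$Z(w,u+\eta f(u))-Z(w,u)\ge\eta f(u)\Big(\frac{w}{(1+\eta M)u}\Big)^{1+q}\ge\frac{\eta f(w)}{(1+\eta M)^{1+q}}.$$
Where $w=0$, the first and last expressions both vanish. Iterating over the $n$ steps,
$$\frac{w(T)}q\ge z(T)\ge(1+\eta M)^{-1-q}\sum_{j=0}^{n-1}\eta\,P_{T-j\eta}f(w(j\eta))-n\,o(\eta).$$
Let $n\to\infty$. ∎

## 4. Proof of Theorem 1

### 4.1. A Harnack inequality in measure

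In both settings $|U|=1$, $U=U^{-1}$ and $zU=Uz$ for all $z$. We write $U^k$ for the $k$-fold group product, which is $[-k/2,k/2]^d$ on $\mathbb R^d$. The set $U^4$ is a union of $\kappa$ translates of $U$, where $\kappa=4^d$ on $\mathbb R^d$ and $\kappa=1$ in the countable case.

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(G)$. Put
$$h_t(x)=P_t\mathbf 1_U(x)=\mu_t(Ux),\qquad h_t^z(x)=P_t\mathbf 1_{Uz}(x)=h_t(z^{-1}x),\qquad N(t)=\|h_t\|_2^2 .$$
We have $\int h_t=1$ and $\sup h_t=Q(t)$, so $0<N\le Q\le 1$. Both $N$ and $Q$ are nonincreasing. Since $(P_t)$ is strongly continuous on $L^2$, the function $N$ is continuous, with $N(0)=1$.

From $h_s=\int\mathbf 1_{Uz}\,\mu_s(dz)$ we get
$$h_{s+t}=\int h_t^z\,\mu_s(dz). \tag{4}$$
Moreover,
$$Q(2t)\le\kappa N(t). \tag{5}$$
In the countable case, (5) is the Cauchy–Schwarz inequality for $\mu_t*\mu_t$. On $\mathbb R^d$ we have $\mathbf 1_U\le2^d\,\mathbf 1_U*\mathbf 1_U$, so $h_{2t}\le2^dh_t*h_t\le2^dN(t)$.

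**Lemma 6.** For $0\le s\le T$,
$$\mu_s\Big\{z:\langle h^z_{T-s},h_T\rangle<\tfrac12N(T)\Big\}\le4\Big(\frac{N(T-s)}{N(T)}-1\Big).$$

*Proof.* Under $\mu_s$, the $L^2$-valued random variable $z\mapsto h^z_{T-s}$ has constant squared norm $N(T-s)$. By (4) its mean is $h_T$. Hence
$$\int\|h^z_{T-s}-h_T\|_2^2\,\mu_s(dz)=N(T-s)-N(T).$$
On the set in question, $\langle h_T-h^z_{T-s},h_T\rangle>N(T)/2$, and so $\|h^z_{T-s}-h_T\|_2^2>N(T)/4$. Apply Markov's inequality. ∎

### 4.2. The main estimate

Fix $\chi\in X$ with $\mathbf 1_{U^3}\le\chi\le\mathbf 1_{U^4}$.

**Proposition 7.** Assume (H$_q$). There is $C_0=C_0(q,\kappa)\ge1$ such that, whenever $0<T_0<T_*(\varepsilon\chi)$,
$$\int_0^{T_0}g\Big(\frac{\varepsilon Q(t)}{2\kappa}\Big)dt\le C_0 .$$

*Proof.* Put
$$\gamma(t)=g(\varepsilon N(t)/2),\qquad D=4^{1/q},\qquad\rho=\frac1{2\kappa D}.$$
The function $\gamma$ is bounded and nonincreasing. Fix an integer $n=n(q,\kappa)\ge1$ with $4(D^{1/n}-1)\le\rho/2$.

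Call $s>0$ *good* if $N(s/2)\le DN(s)$, and *bad* otherwise. All sufficiently small $s$ are good. By (2),
$$\gamma(s)\le\tfrac14\gamma(s/2)\qquad\text{for bad }s. \tag{6}$$

*Step 1: good times carry half of the integral.* Let $S>0$. By (6), the bad times in $(0,S]$ contribute at most $\frac14\int_0^S\gamma(s/2)\,ds\le\frac12\int_0^S\gamma$ to $\int_0^S\gamma$. Thus
$$\int_0^S\gamma\le2\int_{\{s\le S,\ s\text{ good}\}}\gamma. \tag{7}$$

*Step 2: choice of a terminal time.* Let $j\ge0$ be the least integer for which $\sigma=2^{-j}T_0$ is good. By (6), $\gamma(2^i\sigma)\le4^{-i}\gamma(\sigma)$ for $0\le i\le j$. Hence
$$\int_\sigma^{T_0}\gamma\le\sum_{0\le i<j}2^i\sigma\,4^{-i}\gamma(\sigma)\le2\sigma\gamma(\sigma)\le2\int_0^\sigma\gamma.$$
Set $S=\sigma/(2n)$. Since $\gamma$ is nonincreasing,
$$\int_0^{T_0}\gamma\le3\int_0^\sigma\gamma\le6n\int_0^S\gamma. \tag{8}$$

Divide $[\sigma/2,\sigma]$ into $n$ intervals of length $S$. As $\sigma$ is good, one of them, say $[T-S,T]$, satisfies $N(T-S)\le D^{1/n}N(T)$. Lemma 6 and the monotonicity of $N$ give
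$$\mu_s\big\{z:\langle h^z_{T-s},h_T\rangle<\tfrac12N(T)\big\}\le\rho/2\qquad(0\le s\le S). \tag{9}$$

*Step 3: the reaction at a good time.* Let $w(t)=\varepsilon P_t\chi$ and $k_s(z)=\int_{Uz}h_s(x)\,dx$. Then $\int k_s\,d\mu_s=N(s)$. If $s$ is good, (5) gives $k_s\le Q(s)\le\kappa DN(s)$. Consequently
$$N(s)\le\tfrac12N(s)+\kappa DN(s)\,\mu_s\{k_s\ge N(s)/2\},$$
that is,
$$\mu_s\{k_s\ge N(s)/2\}\ge\rho\qquad\text{for good }s. \tag{10}$$

If $x,x'\in Uz$, then $Ux'\subset U^3x$, so $\varepsilon h_s(x')\le\varepsilon\mu_s(U^3x)\le w(s,x)$. Averaging over $x'$ shows that $w(s,x)\ge\varepsilon k_s(z)$ for $x\in Uz$. Since also $w(s)\ge\varepsilon h_s$, we obtain
$$f(w(s,x))\ge\varepsilon\int g(w(s,x))\mathbf 1_{Uz}(x)\,\mu_s(dz)\ge\varepsilon\int g(\varepsilon k_s(z))\mathbf 1_{Uz}(x)\,\mu_s(dz).$$
Apply $P_{T-s}$ and pair with $h_T$:
$$\langle P_{T-s}f(w(s)),h_T\rangle\ge\varepsilon\int g(\varepsilon k_s(z))\,\langle h^z_{T-s},h_T\rangle\,\mu_s(dz).$$

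The integrand is nonnegative. For good $s\le S$, (9) and (10) show that it is at least $\gamma(s)N(T)/2$ on a set of $\mu_s$-measure at least $\rho/2$. For these $s$, therefore,
$$\langle P_{T-s}f(w(s)),h_T\rangle\ge\tfrac14\varepsilon\rho N(T)\gamma(s). \tag{11}$$

*Step 4: conclusion.* The function $w(T)$ is at most $\varepsilon$ times a sum of $\kappa$ translates of $h_T$. Hence $\langle w(T),h_T\rangle\le\varepsilon\kappa N(T)$.

Pair the inequality of Lemma 5 with $h_T$ and use (11). The factor $\varepsilon N(T)$ cancels, leaving
$$\int_{\{s\le S,\ s\text{ good}\}}\gamma\le\frac{4\kappa}{q\rho}.$$
By (7) and (8), $\int_0^{T_0}\gamma\le48n\kappa/(q\rho)$. Finally, $g(\varepsilon Q(t)/(2\kappa))\le\gamma(t/2)$ by (5). So we may take $C_0=\max\{1,\,96n\kappa/(q\rho)\}$. ∎

### 4.3. The upper bound

Suppose $G=\mathbb R^d$. After a translation, there are $c_0>0$ and an integer $k\ge1$, depending only on $\varphi$, such that $\varphi(x/k)\ge c_0\chi(x)$.

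The function $u(t,x/k)$ solves (1) for the dilated convolution semigroup. The concentration function of that semigroup is $\sup_x\mu_t(x+U/k)\ge k^{-d}Q(t)$. By comparison and Proposition 7,
$$\int_0^{T_0}g\Big(\frac{c_0k^{-d}\varepsilon Q(t)}{2\kappa}\Big)dt\le C_0\qquad\text{for all }T_0<T_*(\varepsilon\varphi).$$
By (2), $T_0\le\Theta(c\varepsilon)$ with $c=C_0^{-1/q}c_0k^{-d}/(2\kappa)$. The countable case is the same, without the dilation.

### 4.4. The lower bound

Cover the support of $\varphi$ by finitely many translates of $U$. This gives $\|P_t\varphi\|_\infty\le KQ(t)$, with $K$ depending only on $\varphi$.

Let $E(t)=\int_0^tg(\|u(s)\|_\infty)\,ds$ and $C=3\cdot2^{1/q}K$. As long as $E(t)\le1$, inequalities (3) and (2) give
$$\|u(t)\|_\infty\le3K\varepsilon Q(t),\qquad E(t)\le\tfrac12\int_0^tg(C\varepsilon Q(s))\,ds. \tag{12}$$
By continuity, $E$ cannot reach $1$ before time $\min\{T_*,\Theta(C\varepsilon)\}$. So (12) holds up to that time, and $u$ remains bounded. Hence $T_*\ge\Theta(C\varepsilon)$. This proves Theorem 1. ∎

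## 5. The Fourier form of the test

In Sections 5 and 6, $G=\mathbb R^d$.

**Lemma 8.** Suppose $\Psi\not\equiv0$. Then $m(0)=0$ and $\Psi^*>0$ on $(0,1]$. Moreover, there is $K_d$ such that $\Psi^*(2s)\le K_d\Psi^*(s)$ for all small $s$.

*Proof.* The function $\sqrt\Psi$ is continuous and even, and it vanishes at $0$. It is subadditive, by $\sqrt{1-\cos\theta}=\sqrt2\,|\sin(\theta/2)|$ and Minkowski's inequality. In particular, it does not vanish identically on $\frac12U$.

Put $n=2\cdot4^d$, and let $\lambda>0$ satisfy $5n\sqrt\lambda\le\max_{U/2}\sqrt\Psi$. Note that $m(\lambda)>0$. Divide $U$ into $4^d$ cubes of side $1/4$. One of them meets $\{\Psi\le\lambda\}$ in a set of measure at least $4^{-d}m(\lambda)$. Subtracting a point of this set, we obtain a set $V\subset\frac12U$ with
$$|V|\ge4^{-d}m(\lambda),\qquad \sqrt\Psi\le2\sqrt\lambda\ \text{ on }V.$$

By continuity there are $\xi_1,\dots,\xi_n\in\frac12U$ with $\sqrt{\Psi(\xi_j)}=5j\sqrt\lambda$. On $\xi_j+V\subset U$ we have $|\sqrt\Psi-5j\sqrt\lambda|\le2\sqrt\lambda$. These $n$ sets are therefore disjoint, and
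$$m(K_d\lambda)\ge2m(\lambda),\qquad K_d=(5n+2)^2 .$$

The function $m$ is right-continuous, so letting $\lambda\downarrow0$ gives $m(0)=0$. Right-continuity also gives $m(\Psi^*(s))\ge s$, so $\Psi^*(s)>0$. Since $m>0$ on $(0,\infty)$, we have $\Psi^*(s)\to0$ as $s\to0$. For small $s$ we may thus take $\lambda=\Psi^*(s)$, which proves the last claim. ∎

**Lemma 9.** Assume (H$_q$). For every $a>0$, condition $(*)$ is equivalent to $\int_0^\infty g(aQ(t))\,dt=\infty$.

*Proof.* Let
$$F(t)=\int_Ue^{-t\Psi(\xi)}d\xi=\int_0^1e^{-t\Psi^*(s)}ds,\qquad I(a)=\int_0^1\frac{g(as)}{s\,\Psi^*(s)}\,ds.$$
If $\Psi\equiv0$, then $I\equiv\infty$. Otherwise Lemma 8 and the substitution $s\mapsto2s$ show that $I(a)<\infty$ implies $I(2a)<\infty$. In both cases, for each $a>0$, condition $(*)$ is equivalent to $I(a)=\infty$.

We have the classical bounds of Esseen type [Es]:
$$c_dF(2t)\le Q(t)\le4^dF(t). \tag{13}$$
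The first follows from $Q\ge N$, Plancherel's theorem, and $\hat{\mathbf 1}_U\ge2^{-d}$ on $U$. For the second, the function
$$\phi(x)=\int_U e^{ix\cdot\xi}\prod_j(1-2|\xi_j|)\,d\xi=\prod_j\frac12\Big(\frac{\sin(x_j/4)}{x_j/4}\Big)^2$$
satisfies $\phi\ge4^{-d}\mathbf 1_U$ and $\phi*\mu_t\le F(t)$.

In view of (13), it suffices to prove that for all $a>0$,
$$\frac{q\log2}2\int_0^\infty g\Big(\frac{aF(t)}8\Big)dt\le I(a)\le\frac1q\int_0^\infty g(3aF(t))\,dt. \tag{14}$$

If $t\Psi^*(s)\le1$, then $F(t)\ge se^{-1}\ge s/3$. By Tonelli's theorem and (2),
$$I(a)=\int_0^\infty\!\!\int_0^1\mathbf 1_{\{t\Psi^*(s)\le1\}}\frac{g(as)}s\,ds\,dt\le\int_0^\infty\!\!\int_0^{3F(t)}\frac{g(as)}s\,ds\,dt\le\frac1q\int_0^\infty g(3aF(t))\,dt .$$

For the other inequality, put $\lambda_k=\Psi^*(2^{-k})$ and $M(t)=\max_{k\ge1}2^{-k}e^{-t\lambda_k/2}$. Then
$$F(t)\le\sum_{k\ge1}2^{-k}e^{-t\lambda_k}\le\sum_{k\ge1}\min\{2^{-k},2^kM(t)^2\}\le4M(t).$$
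By (2),
$$g(aF(t)/8)\le g(aM(t)/2)\le\sum_{k\ge1}g(a2^{-k-1})\,e^{-qt\lambda_k/2}.$$
The integral in $t$ of the right side is $\frac2q\sum_kg(a2^{-k-1})/\lambda_k$. For $s\in[2^{-k-1},2^{-k}]$ we have $g(as)/\Psi^*(s)\ge g(a2^{-k-1})/\lambda_k$. Hence $\sum_kg(a2^{-k-1})/\lambda_k\le I(a)/\log2$, which proves (14). ∎

**Proof of Theorem 2.** If $(*)$ holds, Lemma 9 gives $\Theta(a)<\infty$ for all $a>0$. Every nonzero $u_0$ dominates a nonzero $0\le\varphi\in C_c$. So (a) follows from Theorem 1 and comparison.

If $(*)$ fails, Lemma 9 and (2) give
$$\int_0^\infty g(C\varepsilon Q)\,dt\le(C\varepsilon)^q\int_0^\infty g(Q)\,dt\le1$$
for small $\varepsilon$. Thus $u$ is global and satisfies (12). Also $\Psi\not\equiv0$, so $F(t)\to m(0)=0$, and $Q(t)\to0$ by (13). ∎

**Proof of Corollary 4.** Part (a) follows from Theorem 1 and comparison.

For (b), put $q=p-1$. If $p<p_F$, then $\Psi^*(s_k)\le s_k^q$ along a sequence $s_k\to0$. Hence $\int_{s_k/2}^{s_k}s^{q-1}ds/\Psi^*(s)\ge(1-2^{-q})/q$, and $(*)$ holds. If $p>p_F$, then $\Psi^*(s)\ge s^{q'}$ near $0$ for some $q'<q$, and $(*)$ fails.

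For (c), condition $(*)$ reads $\int_Ud\xi/\Psi(\xi)=\infty$. This is the Chung–Fuchs recurrence criterion [Sa, §37] for the symmetric Lévy process with exponent $2\Psi$. ∎

## 6. Proof of Theorem 3

After multiplying $f_0$ by a constant, we may assume that for some $\Lambda$,
$$f_0\le f\ \text{ on }[0,\tfrac12],\qquad f\le\Lambda f_0\ \text{ on }[0,1].$$
Condition $(*)$ is the same for $f$ and for every positive multiple of $f_0$. Let $\ell$ be the Lipschitz constant of $f$. Solutions with $0\le u_0\le1$ are global and stay in $[0,1]$. We write $B_r(x)$ for closed balls, and $B_r=B_r(0)$.

### 6.1. (i) implies (ii)

If $(*)$ fails, apply Theorem 2(b) to $\Lambda f_0$. By comparison, some nontrivial solutions tend uniformly to $0$, so (i) fails.

Now suppose that $\Psi(\xi)=0$ for some $\xi\ne0$. Then $|\hat\mu_t(\xi)|=1$, so $e^{i\xi\cdot y}$ equals a constant $\omega_t$ for $\mu_t$-almost every $y$. Take $u_0$ supported in $\{|\xi\cdot x|\le1\}$. By (3), $u(t)\le e^{\ell t}P_tu_0$, and the right side vanishes wherever $e^{i\xi\cdot x}=-\omega_t$. Every ball of radius $\pi/|\xi|$ contains such a point. So (i) fails.

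### 6.2. (ii) implies (i)

Assume (ii).

**Step 1.** *For all $r,R>0$ there are $\tau\ge1$, a finite set $Y\subset\operatorname{supp}\mu_\tau$ and a point $y_0$ such that $B_R(y_0)\subset Y+B_r$.*

Fix $a_0\in\operatorname{supp}\mu_1$, and let $\Gamma$ be the group generated by $\operatorname{supp}\mu_1-a_0$. If $\Gamma$ were not dense, some character $e^{i\xi\cdot x}$ with $\xi\neq0$ would equal $1$ on $\Gamma$. This would give $\Psi(\xi)=0$. So $\Gamma$ is dense, and $B_R\subset\Gamma_0+B_r$ for a finite set $\Gamma_0\subset\Gamma$.

Choose $a_1,\dots,a_k\in\operatorname{supp}\mu_1$ and $n\ge1$ so that each element of $\Gamma_0$ has the form $\sum_{i=1}^k n_i(a_i-a_0)$ with integers $|n_i|\le n$. Put $y_0=n\sum_{i=1}^k(a_i+a_0)$ and $Y=y_0+\Gamma_0$. Each element of $Y$ has the form
$$\sum_{i=1}^k\big[(n+n_i)a_i+(n-n_i)a_0\big].$$
This is a sum of $\tau=2nk$ points of $\operatorname{supp}\mu_1$, so it lies in $\operatorname{supp}\mu_\tau$.

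**Step 2.** *For every $u_0\not\equiv0$ and $R>0$, there are $t_1,x_1$ such that $u(t_1)\ge\frac14$ on $B_R(x_1)$.*

Choose $r>0$ and a nonzero $\varphi\in C_c$ with $0\le\varphi\le\frac14$ such that $\varphi(\cdot-a)\le u_0$ for all $|a|\le2r$. Take $\tau,Y,y_0$ from Step 1, and put
$$\beta=\min_{y\in Y}\mu_\tau(B_r(y))\in(0,1].$$
Choose $\lambda\in(0,1]$ with $\lambda\tau f_0(\frac12)<\beta/8$. Let $v$ solve
$$v_t=Lv+\lambda f_0(v),\qquad v(0)=\varphi.$$

By Theorem 2(a), $v$ blows up. So there is a first time $t_2$ with $\|v(t_2)\|_\infty=\frac12$. Duhamel's formula gives $\frac12\le\frac14+\lambda t_2f_0(\frac12)$, so $t_2>\tau$.

Put $t_1=t_2-\tau$, and choose $x_2$ with $v(t_2,x_2)>\frac12-\beta/8$. Duhamel's formula on $[t_1,t_2]$ gives
$$\int\Big(\tfrac12-v(t_1,x_2-y)\Big)\mu_\tau(dy)<\frac\beta4. \tag{15}$$
The integrand is nonnegative. Hence each ball $B_r(y)$ with $y\in Y$ contains a point $y'$ such that $v(t_1,x_2-y')>\frac14$.

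Comparison with translates of $v$ gives $u(t_1,x+a)\ge v(t_1,x)$ for all $x$ and all $|a|\le2r$. Therefore $u(t_1)\ge\frac14$ on $x_2-Y+B_r$. This set contains $B_R(x_2-y_0)$.

**Step 3.** *For every $u_0\not\equiv0$, $\eta\in(0,\frac12)$ and $\rho\ge1$, there are $t_0,x_0$ such that*
$$u\ge1-\eta\quad\text{on }[t_0,t_0+1]\times B_\rho(x_0). \tag{16}$$

Let $\zeta'=f(\zeta)$ with $\zeta(0)=\frac14$. Then $\zeta$ increases to $1$. Choose $\sigma$ with $\zeta(\sigma)\ge1-\eta/2$. The family $(\mu_t)_{t\le\sigma+1}$ is tight, so for some $R>\rho$,
$$e^{\ell t}\mu_t\{|y|>R-\rho\}\le\eta/2\qquad(0\le t\le\sigma+1).$$

Take $t_1,x_1$ from Step 2 for this $R$. Let $\tilde u$ solve (1) with initial value $\min\{u(t_1),\frac14\}$. Then $\tilde u\le\zeta$. For $x\in B_\rho(x_1)$ and $t\le\sigma+1$, inequality (3) gives
$$\zeta(t)-\tilde u(t,x)\le e^{\ell t}P_t\big(\tfrac14-\tilde u(0)\big)(x)\le\eta/2 .$$
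Since $u(t_1+t)\ge\tilde u(t)$, (16) holds with $t_0=t_1+\sigma$ and $x_0=x_1$.

**Step 4: all large times.** By translation and comparison, we may assume that $u_0$ is even, supported in $B_1$, and at most $\frac12$. The set
$$\mathcal S=\{(t,x):u(t)\ge u_0(\cdot-x)\}$$
is closed under addition, by comparison and translation invariance.

Fix $\eta,\rho$, and take $t_0,x_0$ as in (16). Then $[t_0,t_0+1]\times\{x_0\}\subset\mathcal S$. Comparison also gives
$$(t,x)\in\mathcal S\quad\Longrightarrow\quad u(t+t_0)\ge1-\eta\ \text{ on }B_\rho(x+x_0). \tag{17}$$

For each $n\ge1$, the set $\mathcal S$ contains $[nt_0,nt_0+n]\times\{nx_0\}$. These time intervals cover a half-line. So at every sufficiently large time, $u\ge1-\eta$ on some ball of radius $\rho$. Taking $\eta=1/k$ and $\rho=k$, and letting $k$ increase sufficiently slowly with $t$, we obtain (i).

If the $\mu_t$ are symmetric, then $u(t)$ is even, so also $[t_0,t_0+1]\times\{-x_0\}\subset\mathcal S$. Thus $[nt_0,nt_0+n]\times\{-x_0\}\subset\mathcal S$ for every odd $n$. These intervals still cover a half-line. By (17), $u(t)\ge1-\eta$ on $B_\rho(0)$ for all large $t$. ∎

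## 7. Examples and scope

**Alfaro's problem.** Let $Lu=J*u-u$ for a probability density $J$. Then $\Psi=1-\operatorname{Re}\hat J$ is positive away from $0$. If $\Psi\asymp|\xi|^\alpha$ near $0$, then $\Psi^*(s)\asymp s^{\alpha/d}$. For even $J$, Theorem 3 shows that all nontrivial $[0,1]$-valued solutions of
$$u_t=J*u-u+u^p(1-u)$$
tend to $1$ locally uniformly if and only if $p\le1+\alpha/d$. This covers the whole range left open in [Al], including its endpoint.

**The critical exponent can go either way.** Let $J(x)\asymp|x|^{-d-\alpha}(\log|x|)^\theta$ at infinity, with $0<\alpha<2$ and no symmetry assumed. Near $0$ we have
$$\Psi(\xi)\asymp|\xi|^\alpha(\log(1/|\xi|))^\theta,\qquad \Psi^*(s)\asymp s^{\alpha/d}(\log(1/s))^\theta .$$
So $p_F=1+\alpha/d$. At $p=p_F$, all nontrivial solutions blow up if and only if $\theta\le1$.

**Borderline tails.** If $J(x)\asymp|x|^{-d-2}$ at infinity, then $\Psi(\xi)\asymp|\xi|^2\log(1/|\xi|)$ near $0$. Hence $p_F=1+2/d$, as predicted in [Al, Remark 2.2], and blow-up holds at $p_F$. By (13), $Q(t)\asymp(t\log t)^{-d/2}$ for large $t$. At $p=p_F$, Theorem 1 therefore gives
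$$\log\log T_*(\varepsilon\varphi)\asymp\varepsilon^{-2/d}\qquad(\varepsilon\to0).$$

**Other behaviour of $f$ at infinity.** Theorem 2 also holds for convex $f\ge0$ with $f(0)=0$, $\int^\infty ds/f(s)<\infty$, and $f\asymp f_0$ near $0$, where $f_0$ satisfies (H$_q$). Part (b) follows by comparison.

For (a), suppose that $u$ is global and let $\tau>0$ be arbitrary. The derivation of (15), with $\beta=1$, gives $t_1,x_2$ such that $(P_\tau u(t_1))(x_2)>\frac14$. By Jensen's inequality, $y(s)=(P_{\tau-s}u(t_1+s))(x_2)$ satisfies $y'\ge f(y)$ on $[0,\tau]$. Hence $\tau\le\int_{1/4}^\infty ds/f(s)$, which is false for large $\tau$.

**A hypothesis at zero is needed.** In Theorem 1, (H$_q$) cannot be replaced by convexity. For the rate-one simple random walk on a nonabelian free group, $e^{-t}\le Q(t)\le e^{-\lambda t}$ for some $\lambda>0$. Take $f(s)=s/\log(1/s)$ near $0$. Then $\Theta(a)<\infty$ for every $a>0$. Yet small finitely supported data give global solutions by (3), because $g\le\lambda/2$ near $0$.
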